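# Complex Hamilton's equations for the relaxation function at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly driven processes are governed by the relaxation function, whose calculation requires a canonical average. Nazé proposed replacing this average by one real solution of Hamilton's equations. I show that, for anharmonic systems, no finite set of real solutions is accurate at all times, but complex solutions are. For every confining anharmonic polynomial potential in one dimension, including multiple wells and degenerate barriers, $N$ deterministic orbits of complex energy give the relaxation function with error $O(e^{-c\sqrt N})$, uniformly in time. The square root cannot be improved in general. For the quartic oscillator, the convergence is geometric and the function is found in closed form. It is not periodic, there are no shortcuts to adiabaticity, and the least excess work decays as $\tau^{-11}$ with an explicit coefficient.

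## I. Preliminaries

I first fix the setting, which is that of Ref. [1]. Consider
$$\mathcal H(q,p,\lambda)=\frac{p^2}{2}+V(q,\lambda),$$
and write $V(q)=V(q,\lambda_0)$, $A(q)=\partial_\lambda V(q,\lambda_0)$ and $\mathcal H_0=p^2/2+V(q)$. I assume that $V$ is a real polynomial of degree $2m\ge4$ with positive leading coefficient, and that $A$ is a nonconstant real polynomial. Nothing is assumed about the critical points of $V$.

The system starts in the canonical ensemble $e^{-\beta\mathcal H_0}/Z$, with averages $\langle\cdot\rangle_0$. It then evolves in isolation under $\lambda(t)=\lambda_0+g(t)\delta\lambda$, where $g(0)=0$ and $g(\tau)=1$. To second order in $\delta\lambda$, the work is [1,2]
$$\langle W\rangle=\delta\lambda\langle A\rangle_0-\frac{\delta\lambda^2}{2}\left(\Psi_0(0)-\langle\partial^2_{\lambda}\mathcal H\rangle_0\right)+W_{\rm ex},\tag{1}$$
$$W_{\rm ex}=\frac{\delta\lambda^2}{2}\int_0^\tau\!\!\int_0^\tau\Psi_0(t-t')\dot g(t)\dot g(t')\,dt\,dt'.\tag{2}$$
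The relaxation function is the even function
$$\Psi_0(t)=\beta\langle A(q(0))A(q(t))\rangle_0-\mathcal C,$$
evaluated on the unperturbed dynamics. The total work does not depend on the constant $\mathcal C$.

Below, $K$ and $c$ are positive constants that may change from line to line. They never depend on $t$ or on the number of orbits.

## II. Constant $\mathcal C$

Between consecutive critical values of $V$, and above the last one, the motion consists of finitely many analytic families of periodic orbits. An orbit of energy $E$ has turning points $q_-<q_+$, period $T(E)$ and frequency $\omega=2\pi/T$. Starting it at rest at $q_+$, one has
$$A(q(t))=\sum_{n\in\mathbb Z}a_n(E)e^{in\omega t},\qquad a_{-n}=a_n\in\mathbb R.$$
Define the *orbit function*
$$\varphi(E,t)=\sum_{n\ge1}a_n(E)^2e^{in\omega(E)t}.\tag{3}$$
The phase-space area element is $dE$ times the time element along the orbit. Choosing $\mathcal C=\beta\langle a_0^2\rangle_0$ therefore gives
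$$\Psi_0(t)=\frac{2\beta}{Z}\,\mathrm{Re}\sum_{\rm families}\int T(E)e^{-\beta E}\varphi(E,t)\,dE.\tag{4}$$

Lemma 1 below shows that $d\omega/dE$ has finitely many zeros. Changing variables to $\nu=\pm n\omega(E)$ in each term yields
$$\Psi_0(t)=\int_{\mathbb R}S(\nu)e^{i\nu t}d\nu,\qquad W_{\rm ex}=\frac{\delta\lambda^2}{2}\int_{\mathbb R}S(\nu)|f(\nu)|^2d\nu,\tag{5}$$
where $S\ge0$ is integrable and $f(\nu)=\int e^{i\nu t}\dot g(t)dt$. Since $A$ is nonconstant, $\Psi_0(0)>0$.

By the Riemann–Lebesgue lemma, $\Psi_0(t)\to0$ as $t\to\infty$. Hence $W_{\rm ex}\to0$ when a fixed ramp is made slow. Within linear response, this is the choice of $\mathcal C$ for which $W_{\rm ex}$ is the excess over the quasistatic work.

Observe also that $f$ is entire with $f(0)=1$, so its zeros are isolated. Thus $W_{\rm ex}>0$ for every finite $\tau$, even if $\dot g$ contains delta functions and their derivatives. None of these systems has a shortcut to adiabaticity in the sense of Ref. [3].

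## III. Usual method

Expansions like Eq. (4) are classical for the Duffing oscillator [4–6]. In practice, one samples initial conditions and averages over the resulting orbits, as in Ref. [7]. The method of Ref. [1] follows $A$ along a single orbit started at rest. Both procedures return a constant plus a finite sum of periodic functions, and this limits their accuracy.

**Proposition 1.** *If $\widetilde\Psi$ is a finite sum of continuous periodic functions, then*
$$\sup_{t\ge0}|\Psi_0(t)-\widetilde\Psi(t)|\ge\tfrac12\Psi_0(0).$$

*Proof.* By Dirichlet's simultaneous approximation theorem, there are $t_j\to\infty$ with $\widetilde\Psi(t_j)\to\widetilde\Psi(0)$. Since $\Psi_0(t_j)\to0$, the supremum is at least $|\widetilde\Psi(0)|$. It is also at least $|\Psi_0(0)-\widetilde\Psi(0)|$. ∎

The prescription of Ref. [1] thus fails for every potential considered here, and adding real orbits does not repair it.

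When a spectral density is given, and is analytic away from a few points, its Fourier transform can be approximated by damped exponentials. One deforms the frequency contour and applies the trapezoidal rule [8–11]. I borrow that idea. Those results do not apply directly, because here $S$ is the unknown, and it can be singular at every multiple of a limiting or stationary frequency.

I deform the energy instead, which treats all harmonics together. Complex action–angle variables near nondegenerate separatrices were studied in Refs. [12,13]. The additional ingredient needed here is a bound on the orbit function that is uniform in time and holds at arbitrary critical points.

## IV. New method

Cut the families at the zeros of $d\omega/dE$, and call the pieces *branches*. On a branch $b$, with energies $e_-<E<e_+$, let $\varsigma_b=\pm1$ be the sign of $d\omega/dE$. Set
$$E_b(u)=\frac{e_-+e_+e^u}{1+e^u},\qquad\text{or}\qquad E_b(u)=e_-+e^u\ \text{ if }e_+=\infty,$$
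and
$$G_b(u,t)=\frac{2\beta}{Z}E_b'(u)\,T(E)e^{-\beta E}\varphi(E,t)\Big|_{E=E_b(u)}.$$

**Theorem 1.** *There is $\alpha>0$, depending only on $V$, such that each $G_b(\cdot,t)$ with $t\ge0$ continues analytically to $0<\varsigma_b\,\mathrm{Im}\,u<2\alpha$. For an integer $J\ge1$, put $h=\sqrt{2\pi m\alpha/J}$ and*
$$\Psi^{(J)}(t)=\mathrm{Re}\sum_b h\sum_{j=-J}^{J}G_b(jh+i\varsigma_b\alpha,t).\tag{6}$$
*Then*
$$\sup_{t\ge0}|\Psi_0(t)-\Psi^{(J)}(t)|\le K\exp\left(-\sqrt{2\pi\alpha J/m}\right).\tag{7}$$

The method has three steps:

- Take the complex energies $E_b(jh+i\varsigma_b\alpha)$.
- For each one, solve Hamilton's equations over one complex period, starting at rest at the turning point. Obtain $\varphi$ from Eq. (3) or, near a separatrix, from Eq. (10).
- Add the results with the weights in Eq. (6).

The number $N$ of orbits is $2J+1$ times the number of branches. The energies do not depend on $t$, $\beta$ or $A$. The same energies give $Z=\sum_b\int Te^{-\beta E}dE$ at the same rate, so no ensemble average remains.

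By Eq. (2), a uniform error $\epsilon$ changes $W_{\rm ex}$ by at most $\frac12\delta\lambda^2\epsilon\,(\int|\dot g|dt)^2$. One calculation therefore serves all monotone protocols and all switching times.

The theorem concerns one degree of freedom, and it counts orbits rather than arithmetic operations. I do not compute $\alpha$ and $K$ for a general potential.

### A. Complex orbits

Let $e$ be an end of an energy interval contained in a family. Put $s=|E-e|$, or $s=1/E$ if $e=\infty$, and then let $s$ become complex.

**Lemma 1.** *There is a sector $0<|s|\le s_0$, $|\arg s|\le\alpha_0$, with the following properties.*

*(a) $T$ continues holomorphically without zeros, and $|\arg(\pm s\,d\omega/ds)|\le\pi/4$ for one fixed sign.*

*(b) On the half of the sector where $\mathrm{Im}\,\omega\ge0$, the function $\varphi(E,t)$ continues holomorphically for each $t\ge0$, and is continuous up to the real axis. Uniformly in $t\ge0$,*
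$$|T\varphi|\le K|s|^{-1+1/m}\quad(e<\infty),\qquad |T\varphi|\le K|E|^K\quad(e=\infty).$$

*Proof.* As $E\to e$, the orbit tends to a regular orbit, to a minimum, to infinity, or to a separatrix.

*Regular orbit.* The simple turning points are holomorphic near $e$. So is
$$T=2\int_{q_-}^{q_+}\frac{dq}{\sqrt{2(E-V)}},$$
as the substitution $q=q_-+(q_+-q_-)\sin^2x$ shows.

In the variable $\theta=2\pi t/T\in[0,2\pi]$, the solution started at $(q_+,0)$ depends holomorphically on $E$. It is $2\pi$-periodic for real $E$, hence for complex $E$ near $e$. The $a_n$ are therefore holomorphic and $O(1/n)$. Where $\mathrm{Im}\,\omega\ge0$ and $t\ge0$, the series (3) converges uniformly, and Parseval's identity gives
$$|\varphi(E,t)|\le\max_\theta|A(q(\theta))|^2.\tag{8}$$
The same argument applies when the potential depends polynomially on a small parameter $\varepsilon$.

*Minimum.* Let $V-e$ vanish to order $k$ at the minimum $q_*$. Put $\varepsilon=s^{1/k}$ and $q=q_*+\varepsilon x$. After rescaling time, $x$ moves with energy one in the potential $\varepsilon^{-k}[V(q_*+\varepsilon x)-e]$. This is a polynomial in $x$ and $\varepsilon$, with a regular orbit at $\varepsilon=0$. Thus $T=\varepsilon^{1-k/2}\widehat T(\varepsilon)$, with $\widehat T$ holomorphic and $\widehat T(0)>0$. Eq. (8) gives $|T\varphi|\le K|s|^{-1/2}$, which suffices since $m\ge2$.

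*Infinity.* Put $\varepsilon=E^{-1/2m}$ and $q=x/\varepsilon$. The rescaled potential is $\varepsilon^{2m}V(x/\varepsilon)$, and likewise $T=\varepsilon^{m-1}\widehat T(\varepsilon)$. Eq. (8) gives the polynomial bound.

In these three cases, $\omega$ is a convergent series in a root of $s$, with real coefficients and finitely many negative powers. It is not constant. Indeed, continued upward in energy, each family ends at infinity, where $T\to0$, or at a separatrix, where $T\to\infty$. Hence $s\,d\omega/ds$ is a nonzero real multiple of a real power of $s$, times $1+o(1)$. This proves (a) in a thin sector.

*Separatrix.* The limit of $[q_-,q_+]$ is now an interval containing critical points $q_*$ with $V(q_*)=e$. None of them is a minimum. On each side of $q_*$ that faces the interval, choose a holomorphic coordinate $y$, positive on that side, such that
$$V=e-y^k,\qquad2\le k\le2m.$$
Let $D(y)=\pm dq/dy$, with the sign chosen so that $D(0)>0$.

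Fix a small $r>0$. Split the orbit into finitely many arcs, each with a real parameter $x$ in a fixed interval and time element $\rho(x,s)\,dx$. Near the points $q_*$ there are three kinds of *singular* arc.

1. If $E=e+s$, take $y=x\in[0,r]$. Then
$$\rho=\frac{D(x)}{\sqrt{2(s+x^k)}},\qquad-s\partial_s\rho=\frac{sD(x)}{[2(s+x^k)]^{3/2}}.$$

2. If $E=e+s$ and $k\ge3$ is odd, the orbit passes $q_*$ and turns just beyond it. Take $y=-s^{1/k}x$ with $x\in[0,1]$. Then
$$\rho=\frac{s^{1/k-1/2}D(y)}{\sqrt{2(1-x^k)}},\qquad-s\partial_s\rho=\frac{s^{1/k-1/2}\left[(\frac12-\frac1k)D(0)+O(y)\right]}{\sqrt{2(1-x^k)}}.$$

3. If $E=e-s$, take $x=|p|\in[0,r]$ and $y=(s+x^2/2)^{1/k}$. Then
$$\rho=\frac{D(y)}{ky^{k-1}},\qquad-s\partial_s\rho=\frac{s\left[(k-1)D(0)+O(y)\right]}{k^2y^{2k-1}}.$$

The other arcs are *regular*. Parametrize them linearly in $q$, or quadratically at a simple turning point. Their $\rho$ is holomorphic in a full disk around $s=0$ and positive for real $s$.

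For complex $s$, these formulas define a closed path on the level set $\mathcal H_0=E$. All such paths lie in one bounded set.

Let $\eta=\pi/20$, and choose $r$, $s_0$ and $\alpha_0$ small. The formulas give $|\arg\rho|\le\eta$ on every arc, and $|\arg(-s\partial_s\rho)|\le\eta$ on the singular arcs. Integrating,
$$|\arg T|\le\eta,\qquad|T|\to\infty\ \ (s\to0),\qquad|T|\le K|s|^{-1/2+1/2m}.\tag{9}$$
Here a singular arc contributes a time of order $|s|^{1/k-1/2}$ if $k>2$, and of order $\log(1/|s|)$ if $k=2$.

Each singular arc contributes at least $c|s|^{1/k-1/2}\ge c$ in modulus to $-s\,dT/ds$. To see this, restrict to $x^k\le|s|$ for the first kind and to $x^2\le|s|$ for the third. Regular arcs contribute $O(s)$. Hence $|\arg(-s\,dT/ds)|\le2\eta$ for small $s$. Since $s\,d\omega/ds=2\pi(-s\,dT/ds)/T^2$, part (a) follows. The half sector in (b) is $\arg s\ge0$.

It remains to continue $\varphi$. Let $\vartheta(x)$ be the complex time elapsed along the closed path. Fix $\sigma>0$ so small that the flow exists, and stays bounded, for complex times of modulus at most $2\sigma$ from any point of any path. Let $A_\pm(x)$ be the value of $A$ after flowing for time $\pm i\sigma$ from the point $x$. For real $E$,
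$$\varphi(E,t)=\frac1{T^2}\oint\!\!\oint\frac{A_-(x)A_+(x')}{e^{-i\omega z}-1}\,d\vartheta(x)\,d\vartheta(x'),\tag{10}$$
where $z=t+2i\sigma+\vartheta(x')-\vartheta(x)$. Indeed, the kernel equals $\sum_{n\ge1}e^{in\omega z}$. By Cauchy's theorem, the two integrals in the $n$th term give $Ta_n$ and $Ta_{-n}$.

I claim that, for $\arg s\ge0$ and $t\ge0$,
$$\operatorname{dist}(z,T\mathbb Z)\ge\sigma.\tag{11}$$
On singular arcs,
$$\frac{\partial\,\mathrm{Im}\,\rho}{\partial\arg s}=\mathrm{Re}(s\partial_s\rho)<0,$$
so $\mathrm{Im}\,\rho\le0$ there. In the same way $\mathrm{Im}\,T\le0$. On regular arcs, $\mathrm{Im}\,\rho=O(|s|)$.

Let $\Delta$ be any time increment obtained by moving forward along the path, through any number of turns. It is a nonnegative multiple of $T$ plus an increment of less than one turn. After decreasing $s_0$, one therefore has
$$|\mathrm{Im}\,\Delta|\le\tan\eta\ \mathrm{Re}\,\Delta,\qquad\mathrm{Im}\,\Delta\le K|s|\le\sigma.$$
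Every number $z+jT$ with $j\in\mathbb Z$ has the form $t+2i\sigma\pm\Delta$. With the minus sign, its imaginary part is at least $\sigma$. With the plus sign, $t+\Delta$ lies in the sector $|\arg|\le\eta$, whose distance from $-2i\sigma$ exceeds $\sigma$. This proves Eq. (11).

The kernel thus has no poles on the paths, and Eq. (10) is the required continuation. For all complex $\zeta$,
$$|e^{-i\zeta}-1|^{-1}\le K\left[1+\operatorname{dist}(\zeta,2\pi\mathbb Z)^{-1}\right],$$
so the kernel is at most $K|T|$ in modulus. Also $\oint|d\vartheta|\le|T|/\cos\eta$. Therefore $|T\varphi|\le K|T|^2$, and Eq. (9) gives (b). ∎

By part (a), the analytic function $d\omega/dE$ has no zeros near the ends of a family. It therefore has finitely many zeros, as claimed in Sec. II.

*Proof of Theorem 1.* Fix a branch. As $\mathrm{Re}\,u\to\pm\infty$ in a thin horizontal strip,
$$|s|\asymp e^{-|\mathrm{Re}\,u|},\qquad|\arg s|=|\mathrm{Im}\,u|+o(1),\qquad\frac{d\log s}{du}\to\mp1.$$
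The two tails of the strip thus lie in the sectors of Lemma 1. The compact middle part is covered by finitely many neighborhoods of regular energies, at which $d\omega/dE\ne0$. The continuations agree on overlaps because they agree on the real axis.

Consequently, there is $\alpha\in(0,\pi/4)$, depending only on $V$, such that $\varsigma_b\,\mathrm{Re}(d\omega/du)>0$ for $|\mathrm{Im}\,u|\le2\alpha$. Integrating vertically from the real axis gives $\mathrm{Im}\,\omega\ge0$ on the half strip $0\le\varsigma_b\,\mathrm{Im}\,u\le2\alpha$. There $G_b$ is continuous, and it is holomorphic in the interior.

At a finite end, $|E_b'|\le K|s|$. At infinity, $|e^{-\beta E}|\le K\exp(-\beta e^{\mathrm{Re}\,u}\cos2\alpha)$. Lemma 1(b) then gives
$$|G_b(u,t)|\le Ke^{-|\mathrm{Re}\,u|/m}\qquad\text{for all }t\ge0.$$
The contour in Eq. (4) can therefore be moved to $\mathrm{Im}\,u=\varsigma_b\alpha$.

I now use the trapezoidal estimate [14, Theorem 5.1]. Suppose a function is holomorphic in a strip of half-width $\alpha$, tends uniformly to zero at its ends, and has $L^1$ norm at most $M$ on each horizontal line. Then its infinite trapezoidal sum with step $h$ on the central line differs from its integral by at most
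$$\frac{2M}{e^{2\pi\alpha/h}-1}.\tag{12}$$
Here $M$ is independent of $t$. Dropping the terms with $|j|>J$ costs at most $Ke^{-Jh/m}$. The chosen $h$ makes both exponents equal to $\sqrt{2\pi\alpha J/m}$. ∎

### B. Harmonic oscillator

The potential $V=\lambda q^2/2$ lies outside the hypotheses, but Eq. (4) still holds. Here $\omega=\sqrt{\lambda_0}$, and the only term in Eq. (3) is $a_2=E/4\lambda_0$. Hence
$$\Psi_0(t)=\frac{\cos(2\sqrt{\lambda_0}\,t)}{4\beta\lambda_0^2},$$
as in Refs. [1,7]. One real orbit suffices in this case because all orbits have the same frequency.

### C. Quartic oscillator

Consider $V=\lambda q^4/4$, the main example of Ref. [1]. Define
$$\kappa=\frac{\Gamma(1/4)^2}{4\sqrt\pi},\qquad\Omega=\frac\pi\kappa\left(\frac{4\lambda_0}{\beta}\right)^{1/4},\qquad d_n=\frac{2\pi^4n^3}{3\kappa^4\sinh n\pi},\qquad\gamma=\frac1{\beta\lambda_0^2\Gamma(3/4)}.$$

**Theorem 2.** *The relaxation function is*
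$$\Psi_0(t)=\gamma\int_{-\infty}^\infty x^{10}e^{-x^4}\sum_{n\ge1}d_n^2\,e^{in\Omega xt}\,dx,\tag{13}$$
*and $|\Psi_0(t)|\le Ke^{-c|t|^{4/3}}$. The trapezoidal sum on the points*
$$x_j=jJ^{-3/4}+iJ^{1/4}/5,\qquad|j|\le J,$$
*which correspond to orbits of energies $x_j^4/\beta$, has error at most $Ke^{-2J/5}$ for all $t\ge0$.*

*Proof.* The orbit is $q=(4E/\lambda_0)^{1/4}\,\mathrm{cn}\,v$, where $v=(4\lambda_0E)^{1/4}t$ and the modulus is $1/\sqrt2$. The quarter period in $v$ is $\kappa$ and the nome is $e^{-\pi}$. The standard Fourier series [15, Eq. 22.11.13] gives
$$\mathrm{cn}^2v=\text{const}+\frac{2\pi^2}{\kappa^2}\sum_{n\ge1}\frac{n}{\sinh n\pi}\cos\frac{n\pi v}{\kappa}.$$
From $\mathrm{cn}''=-\mathrm{cn}^3$ and $(\mathrm{cn}')^2=(1-\mathrm{cn}^4)/2$, one obtains $(\mathrm{cn}^2)''=1-3\,\mathrm{cn}^4$. Therefore
$$A=\frac E{\lambda_0}\mathrm{cn}^4v=\frac E{\lambda_0}\Big(\frac13+\sum_{n\ge1}d_n\cos\frac{n\pi v}\kappa\Big).$$
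The energy has density $\beta^{3/4}E^{-1/4}e^{-\beta E}/\Gamma(3/4)$. Substituting $\beta E=x^4$ in Eq. (4) gives Eq. (13).

For $x=\xi+iy$ with $y\ge0$, and $t\ge0$, the sum in Eq. (13) is at most $Ke^{-\Omega yt}$ in modulus. Moreover,
$$|e^{-x^4}|\le e^{-\xi^4/2+17y^4}.$$
Shifting the contour to $y=ct^{1/3}$, with $c$ small, proves the decay.

Now apply Eq. (12) to the strip $0<y<2J^{1/4}/5$, with $h=J^{-3/4}$. Up to powers of $J$, the discretization error is $\exp[-(2\pi/5-272/625)J]$ and the truncation error is $\exp[-(1/2-17/625)J]$. Both rates exceed $2/5$. ∎

As a check, the time average of $\mathrm{cn}^8$ is $5/21$, so $\sum d_n^2=16/63$ and $\Psi_0(0)=1/(6\beta\lambda_0^2)$. Eq. (1) then reproduces, to second order, the known quasistatic work $(3/4\beta)[(1+\delta\lambda/\lambda_0)^{1/3}-1]$.

The spectral density is
$$S(\nu)=S_0\nu^{10}P(\nu),\qquad S_0=\gamma\sum_{n\ge1}\frac{d_n^2}{(n\Omega)^{11}},\qquad P(\nu)=\sum_{n\ge1}w_ne^{-(\nu/n\Omega)^4},$$
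where $w_n\propto n^{-5}\sinh^{-2}n\pi$ and $\sum w_n=1$. It is nonnegative, and $S(0)=0$ means that the waiting time vanishes. Both facts were suggested numerically in Ref. [1]. The shortcuts inferred there, however, do not exist, and the unavoidable cost can be determined.

Let $W_{\min}(\tau)$ be the infimum of $W_{\rm ex}$ over all real distributions $\dot g$ supported in $[0,\tau]$ with total mass one. This includes the singular protocols of Ref. [3].

**Theorem 3.** *Let $B=2772\cdot10!\,\pi S_0\,\delta\lambda^2$. There is $\tau_0$, equal to a numerical constant divided by $\Omega$, such that for every $\tau>0$*
$$\frac B{(\tau+\tau_0)^{11}}\le W_{\min}(\tau)\le\frac B{\tau^{11}}.$$
*The monotone protocol $\dot g_*=2772\,t^5(\tau-t)^5/\tau^{11}$ satisfies the upper bound, and so is asymptotically optimal.*

Power laws for smooth ramps in gapless quantum systems appear in Refs. [16,17]. The limiting quadratic problem is the continuous analog of one solved by Adenstedt [18]. The lower bound below uses Ingham's product [19] to cover all protocols.

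*Proof.* Let $v\in H^5(\mathbb R)$ be supported in $[0,\tau]$, with $\int v=1$. The function $v_*=\dot g_*$, extended by zero, is one example. Five integrations by parts give
$$\int v^{(5)}v_*^{(5)}dt=-\int_0^\tau v\,v_*^{(10)}dt=\frac{2772\cdot10!}{\tau^{11}}.$$
The Cauchy–Schwarz and Plancherel relations imply
$$\int\nu^{10}|\hat v(\nu)|^2d\nu\ge\frac{2\pi\cdot2772\cdot10!}{\tau^{11}},\tag{14}$$
where $\hat v(\nu)=\int e^{i\nu t}v\,dt$, with equality for $v_*$. Since $P\le1$, the upper bound follows.

For the lower bound, take units with $\Omega=1$ and put $\mu(\nu)=\min(\nu^2,|\nu|^{4/5})$. Then
$$P(\nu)\ge e^{-K\mu(\nu)}.$$
For $|\nu|\le1$, this follows from $P\ge e^{-\nu^4}$. For $|\nu|>1$, keep only the term $n=\lceil|\nu|^{4/5}\rceil$.

Consider
$$\chi(\nu)=\prod_{k\ge1}\frac{\sin(k^{-5/4}\nu)}{k^{-5/4}\nu}.$$
It is the Fourier transform of a convolution of uniform probability densities, supported in $[-\zeta(5/4),\zeta(5/4)]$. It satisfies $|\chi(\nu)|\le e^{-c\mu(\nu)}$. For $|\nu|\le1$, the first factor shows this. For $|\nu|>1$, each of the first $\lfloor|\nu|^{4/5}\rfloor$ factors has modulus at most $\sin1$.

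Since $\mu(L\nu)\ge L^{4/5}\mu(\nu)$ for $L\ge1$, a sufficiently large numerical $L$ gives $\chi(L\nu)^2\le P(\nu)$ for all $\nu$.

For any protocol, $f$ grows at most polynomially on the real axis. Thus $f(\nu)\chi(L\nu)$ is the transform of a smooth function of mass one, supported in an interval of length $\tau+\tau_0$, where $\tau_0=2L\zeta(5/4)$. Apply Eq. (14) on that interval and use Eq. (5). ∎

Schmiedl et al. [20] left undecided whether this oscillator can reach the adiabatic work in finite time at finite driving strength. No regular protocol does.

**Proposition 2.** *For every positive, piecewise smooth $\lambda(t)$ joining $\lambda_0$ to $\lambda_1\ne\lambda_0$ in finite time, $\langle W\rangle>\langle W_{\rm qs}\rangle$.*

*Proof.* Let $\Phi$ be the flow map and $\Lambda=(\lambda_1/\lambda_0)^{1/3}$, so that $\langle W_{\rm qs}\rangle=(\Lambda-1)\langle\mathcal H_0\rangle_0$. Put $\mathcal H'=\mathcal H(\Phi(\cdot),\lambda_1)/\Lambda$. By Liouville's theorem and scaling, $\mathcal H'$ has the same partition function as $\mathcal H_0$. Hence
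$$\frac\beta\Lambda\left(\langle W\rangle-\langle W_{\rm qs}\rangle\right)=\beta\langle\mathcal H'-\mathcal H_0\rangle_0$$
is the relative entropy of their canonical distributions, in the spirit of Ref. [21]. It vanishes only if $\mathcal H'=\mathcal H_0$ everywhere.

The force is cubic, so the linearization of $\Phi$ at the origin is $(q,p)\mapsto(q+\tau p,p)$. The quadratic part of $\mathcal H'$ is therefore $p^2/2\Lambda$, which differs from $p^2/2$. ∎

### D. Sextic oscillator

The last example shows that the square root in Theorem 1 is optimal, however the orbits and weights are chosen.

**Theorem 4.** *Let $V=\lambda q^6/6$. For any $N\ge1$ complex weights $W_j$ and complex energies $E_j$ with $\mathrm{Im}\,\omega(E_j)\ge0$,*
$$\sup_{t\ge0}\Big|\Psi_0(t)-\mathrm{Re}\sum_{j=1}^NW_j\varphi(E_j,t)\Big|\ge e^{-K\sqrt N}.$$

*Proof.* All orbits are rescalings of one another. Only even harmonics occur, with $a_{2n}^2\propto E^2b_n$, where $b_n\ge0$ and $\sum b_n=1$. Also $\omega\propto E^{1/3}$. After a change of units, the two functions being compared are $\sum_nb_nF(nt)$ and $\sum_nb_nR(nt)$, where
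$$F(t)=\int_0^\infty x^7e^{-x^3}\cos(xt)\,dx$$
and $R$ is a real, bounded sum of at most $2N$ complex exponentials.

I first remove the higher harmonics. On the orbit $p^2=1-q^6$, the variable $\xi=q^6$ has time distribution $\xi^{-5/6}(1-\xi)^{-1/2}/\mathrm B$, where $\mathrm B=\mathrm B(\frac16,\frac12)$ is Euler's beta function. Its variance is $9/80$, its fundamental frequency is $6\pi/\mathrm B$, and $\dot\xi^2=36\,\xi^{5/3}(1-\xi)$. Parseval's identity gives
$$\sum_nn^2b_n=\frac{80}{9\pi^2}\,\mathrm B(\tfrac{11}6,\tfrac32)\,\mathrm B(\tfrac16,\tfrac12)=\frac{25\sqrt3}{7\pi}<2.$$
Since the left side is at least $4-3b_1$, one has $b_1>2/3$. By the triangle inequality, the error in the theorem is at least $\epsilon/3$ in these units, where $\epsilon=\sup_{t\ge0}|F-R|$.

To bound $\epsilon$, I use the standard fact that sums of few exponentials give Hankel matrices of low rank. Put $\ell=2N+1$, $h=\ell^{-1/2}$ and $x_j=e^{jh}$ for $0\le j<\ell$. Consider
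$$M_{jk}=(x_j+x_k)^{-8}=x_j^{-4}\left[2\cosh\tfrac{(j-k)h}2\right]^{-8}x_k^{-4}.$$
The Fourier transform of $[2\cosh(y/2)]^{-8}$ is $|\Gamma(4+i\nu)|^2/7!\ge ce^{-\pi|\nu|}$. By Poisson summation, the Toeplitz matrix in the middle has symbol at least $ce^{-\pi^2/h}$. Hence the least eigenvalue of $M$ is at least
$$\mu_\ell=ce^{-(\pi^2+8)\sqrt\ell}.$$

Integration by parts gives $F(t)=7!\,t^{-8}+O(t^{-9})$. For any $L\ge1$, the real matrix $R(L(x_j+x_k))$ has rank at most $2N$, so it has a real unit null vector $v$. Then
$$\ell\epsilon\ge\sum_{j,k}v_jv_kF(L(x_j+x_k))\ge L^{-8}\left(7!\,\mu_\ell-K\ell/L\right).$$
Choosing $L=\max(1,K\ell/\mu_\ell)$ gives $\epsilon\ge\mu_\ell L^{-8}/\ell\ge e^{-K\sqrt N}$. ∎
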